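\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\DF}[1]{\text{$#1$-$\mathrm{DF}$}}
\newcommand{\DCF}[1]{\text{$#1$-$\mathrm{DCF}$}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\Tor}{\operatorname{Tor}}
\renewcommand{\vec}[1]{\bm{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{Chordal Graphs and Companionability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C10, 03C60, 12H05, 13N15, 17B35}

\begin{abstract}
Given a graph, finite or infinite, consider the fields that have one derivation for each vertex, where derivations at adjacent vertices must commute. In characteristic zero, the theory of these fields is companionable if and only if the graph is chordal. In positive characteristic $p$, it is companionable if and only if the graph is both chordal and finite; but finiteness is not needed once predicates for $p$-independence are added. The model-companions in characteristic zero eliminate quantifiers, are stable, and increase with the graph. The countably infinite complete graph gives back the theorems of Kasal and Pierce. Finally, for actions of an arbitrary Lie algebra in characteristic zero, coherence of the enveloping algebra is necessary for companionability, but is not sufficient.
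\end{abstract}

\maketitle

A \textbf{graph} is a set $\Gamma$, of any cardinality, with a symmetric irreflexive relation of adjacency; a subset of $\Gamma$ always has the induced relation. We take the vertices to be symbols for derivations. Thus a \textbf{$\Gamma$-field} is a field with a derivation $\partial$ for each vertex $\partial$, such that
\begin{equation}\label{eqn:comm}
\partial\delta=\delta\partial\quad\text{whenever $\partial$ and $\delta$ are adjacent.}
\end{equation}
The theory of $\Gamma$-fields is $\DF\Gamma$; with the characteristic fixed at $p$, possibly $0$, it is $\DF\Gamma_p$. These theories are $\forall\exists$. Such a theory is \textbf{companionable} (has a model-companion) just in case its existentially closed models form an elementary class \cite{ES}.

The first examples are the \textbf{cliques,} in which any two distinct vertices are adjacent. For a finite clique, McGrail \cite{McGrail} found the model-companion in characteristic $0$, and Pierce \cite{Pierce} in all characteristics. For a countably infinite clique, Kasal and Pierce \cite[Thms~3,~6]{KP} showed that $\DF\Gamma_0$ is companionable, while $\DF\Gamma$ is not; larger cliques are treated in characteristic $0$ by Walsberg \cite[Prop.~6.3]{Walsberg}. At the other extreme, finite graphs without edges come under the theory of free operators, in characteristic $0$ \cite{MS} and in characteristic $p$ \cite{BHKK}. By Le\'on S\'anchez and Moosa \cite{LSM}, in characteristic $0$ one may also join every vertex of a finite clique to every vertex of a finite edgeless graph. The possibility of letting only some operators commute is mentioned by Gogolok \cite[\S4.1]{Gogolok}; but we know of no earlier answer even for a path or a cycle on four vertices.

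A graph is \textbf{chordal} if no subset of it is a cycle of length $4$ or more. We shall settle the question for every graph and every characteristic by showing (as Theorem~\ref{thm:main} below) that, $p$ being a prime,
\begin{align*}
\DF\Gamma_0\text{ is companionable}&\iff\Gamma\text{ is chordal,}\\
\DF\Gamma_p\text{ is companionable}&\iff\Gamma\text{ is chordal and finite.}
\end{align*}
The need for finiteness disappears when only separable extensions are allowed (Theorems~\ref{thm:main} and~\ref{thm:ind}). The classification in characteristic $0$ holds also for derivations of real closed and $p$-adically closed fields (Theorem~\ref{thm:large}). The proofs of companionability use none of the special cases just listed. At the end we shall see that the natural extension of the classification to all Lie algebras is false.

Extensions of a $\Gamma$-field are understood to be $\Gamma$-fields, but the words \emph{separable} and \emph{purely transcendental} refer to the underlying fields. Following Ino and Le\'on S\'anchez \cite{ILS}, who treat one derivation, we call a $\Gamma$-field \textbf{separably differentially closed} if it is existentially closed in each of its separable extensions. A class closed under isomorphisms, ultraproducts, and elementary substructures is elementary; and an elementary substructure of an existentially closed model of an $\forall\exists$ theory is existentially closed. So our concern will be with ultraproducts. A long cycle is an obstruction, because it gives one linear system infinitely many independent conditions of solubility.

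\begin{theorem}\label{thm:cycle}
Suppose $\Gamma$ is not chordal, and $F$ is a field. There are a quantifier-free formula $\phi(x,z)$ and, for each $m$ in $\omega$, a $\Gamma$-field $K_m$, purely transcendental over $F$, with trivial derivations on $F$ and with a distinguished element $c$, such that
\begin{enumerate}
\item $\phi(x,c)$ is soluble in no extension of $K_m$;
\item if $K$ is a non-principal ultraproduct of extensions of the $K_m$, then $\phi(x,c)$ is soluble in a purely transcendental extension of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\partial_1,\dots,\partial_\ell,\eta,\beta)$ be a cycle without chords, where $\ell\geq2$, and let $\phi$ be
\begin{equation*}
\partial_1x=\dots=\partial_\ell x\;\land\;\eta x=0\;\land\;\beta x=z.
\end{equation*}
If the $\partial_j$ all take the same value $u'$ at $u$, then they agree also at $u'$, since $\partial_ju'=\partial_j\partial_{j+1}u=\partial_{j+1}\partial_ju=\partial_{j+1}u'$. Hence $\phi(u,c)$ implies $\partial_1^mu=\partial_\ell^mu$ for all $m$, and then
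\begin{equation}\label{eqn:cycle}
\eta\partial_1^mc=\eta\partial_1^m\beta u=\beta\eta\partial_1^mu=\beta\eta\partial_\ell^mu=\beta\partial_\ell^m\eta u=0.
\end{equation}
Let $K_m=F(c_0,c_1,\dots)$ and $c=c_0$, where $\partial_1c_j=c_{j+1}$ and $\eta c_m=1$, all other values of the derivations on the indeterminates $c_j$ being $0$. This is a $\Gamma$-field, because $\partial_1$ and $\eta$ are not adjacent; and \eqref{eqn:cycle} fails in it.

In $K$, the elements $c_j=\partial_1^jc$ are annihilated by every vertex except $\partial_1$. Adjoin indeterminates $u_j$, and put $\partial_iu_j=u_{j+1}$ and $\beta u_j=c_j$, letting all other vertices annihilate the $u_j$. Brackets that do not involve $\beta$ vanish on the $u_j$, and so does $[\partial_1,\beta]$. Any other neighbor $\gamma$ of $\beta$ is none of the $\partial_i$, so $[\gamma,\beta]u_j=\gamma c_j=0$. Thus we have a $\Gamma$-field, and $\phi(u_0,c)$ holds.
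\end{proof}

For the positive results we shall work with the space $\Omega_{L/K}$ of K\"ahler differentials of a field-extension $L/K$, writing $\Omega_L$ when $K$ is the prime field. Derivations of $L$ correspond to linear forms on $\Omega_L$. We need two facts.
\begin{enumerate}
\item[(D1)] If $M/L$ is separable, and $K$ is a subfield of $L$, then $M\otimes_L\Omega_{L/K}\to\Omega_{M/K}$ is injective \cite[Thm~26.6]{Matsumura}. In particular, every derivation from $L$ to $M$ extends to $M$.
\item[(D2)] A linear relation among differentials in $\Omega_L$ results from finitely many instances of additivity and the Leibniz rule. It is therefore implied, in any field, by finitely many polynomial equations that hold in $L$ of the elements concerned and some others.
\end{enumerate}

Let $\Theta_\Gamma$ be the monoid generated by $\Gamma$ subject to \eqref{eqn:comm}. If $L$ is a $\Gamma$-field, let $L[\Gamma]$ be the ring of linear differential operators: it has $\Theta_\Gamma$ as a basis over $L$ on either side, and $\partial\cdot c=c\cdot\partial+\partial(c)$. When $K$ is a subfield closed under $\Gamma$, then $\Omega_{L/K}$ is an $L[\Gamma]$-module in which $\partial\,dx=d\,\partial x$. If $N\subseteq\Gamma$, every element of $\Theta_\Gamma$ is uniquely $\eta\theta$, where $\theta\in\Theta_N$, and $\eta$ cannot be written with its last letter in $N$. Hence $L[\Gamma]$ is a free right $L[N]$-module, with a basis containing $1$.

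Suppose an $L[\Gamma]$-module $W$ includes $L$ as a submodule. In the symmetric algebra of $W$ over $L$, identify the element $1$ of $W$ with the unit. The result is a polynomial ring over $L$, whose field of fractions we call $L(W)$. The action of $\Gamma$ on $W$ extends uniquely to derivations of $L(W)$, and these satisfy \eqref{eqn:comm}, because they do so on generators. Thus $L(W)$ is a purely transcendental extension of the $\Gamma$-field $L$, and
\begin{equation}\label{eqn:LW}
\Omega_{L(W)/L}\cong L(W)\otimes_L(W/L).
\end{equation}
With this we can complete a partly defined derivation in a generic way. The graph here is arbitrary.

\begin{theorem}\label{thm:one}
Let $\delta\in\Gamma$, let $\Gamma'=\Gamma\setminus\{\delta\}$, and let $N$ be the set of neighbors of $\delta$. Suppose $L$ is a $\Gamma'$-field, $E$ is a subfield closed under $N$, and $\delta_0$ is a derivation of $L$ such that $[\delta_0,\partial]$ vanishes on $E$ for each $\partial$ in $N$. Then $L$ has a purely transcendental extension $M$ that expands to a $\Gamma$-field so that
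\begin{enumerate}
\item $\delta$ agrees with $\delta_0$ on $E$;
\item whenever $(b_s)$ is a family in $L$ whose differentials are linearly independent in $\Omega_{L/E}$, then the $d\delta^jb_s$, for all $s$ and all $j$ in $\omega$, are linearly independent in $\Omega_{M/E}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The span of the elements $(\delta_0x,-dx)$, where $x\in E$, is an $L[N]$-submodule of $L\oplus\Omega_L$. Let $V$ be the quotient. The linear form that is the identity on $L$ and sends $dx$ to $\delta_0x$ passes to $V$. Therefore $L$ embeds in $V$, and $V/L=\Omega_{L/E}$. If $x\in L$, let $\delta x$ be the class of $(0,dx)$. Then $\delta$ is a derivation from $L$ to $V$ that commutes with $N$ and agrees with $\delta_0$ on $E$.

By freeness, $L[\Gamma']\otimes_{L[N]}L$ embeds in $L[\Gamma']\otimes_{L[N]}V$. Let $W$ be the quotient of the latter by the kernel of the action $L[\Gamma']\otimes_{L[N]}L\to L$. We have an exact sequence
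\begin{equation*}
0\to L\to W\to L[\Gamma']\otimes_{L[N]}\Omega_{L/E}\to0,
\end{equation*}
and $V$ embeds in $W$ as an $L[N]$-module. Let $L_1$ be the $\Gamma'$-field $L(W)$. Now $\delta$ is a derivation from $L$ to $L_1$ that commutes with $N$; and by \eqref{eqn:LW}, the $d\delta b_s$ are independent in $\Omega_{L_1/L}$.

Since $L_1/L$ is purely transcendental, $\delta$ extends to some derivation of $L_1$. So the construction can be repeated with $(L_1,L)$ in place of $(L,E)$. We obtain a chain $E=L_{-1}\subseteq L=L_0\subseteq L_1\subseteq\dotsb$, whose union $M$ is a $\Gamma$-field, and the $d\delta^jb_s$ are independent in $\Omega_{L_j/L_{j-1}}$ for each $j$. Suppose there were a nontrivial relation in $\Omega_{M/E}$, the greatest exponent occurring being $j$. By (D1) it would hold in $M\otimes\Omega_{L_j/E}$, and its image in $M\otimes\Omega_{L_j/L_{j-1}}$ would contradict that independence.
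\end{proof}

When $\Gamma$ is a finite clique and the characteristic is $0$, the following is the extension property that Kasal and Pierce establish in order to prove \cite[Thm~6]{KP}.

\begin{theorem}\label{thm:chain}
Let $\Gamma'\subseteq\Gamma$, let $K$ be a $\Gamma$-field, and let $L$ be a separable extension of the reduct of $K$ to $\Gamma'$. Then some purely transcendental extension of $L$ expands to a $\Gamma$-field extending $K$. Consequently the reduct of a separably differentially closed $\Gamma$-field is a separably differentially closed $\Gamma'$-field.
\end{theorem}

\begin{proof}
Well-order $\Gamma\setminus\Gamma'$, and add its vertices one at a time, taking unions at limit stages. At each step the field at hand is separable over $K$, so the next derivation of $K$ extends to it by (D1), and Theorem~\ref{thm:one} applies with $E=K$.
\end{proof}

We shall keep track of the linear relations among differentials by means of leaders. Let $C$ be a finite clique, and $\vec x=(x_1,\dots,x_n)$. The \textbf{$C$-monomials} are the expressions $\theta x_j$, where $\theta\in\Theta_C$; the \textbf{order} of $\theta x_j$ is the degree of $\theta$. For any $C$-field $F$, the monomials are an $F$-basis of $F[C]^n$, and the order of an element is the greatest order of a monomial in it. A \textbf{ranking} is a linear ordering of the monomials such that, for each $\partial$ in $C$,
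\begin{align*}
s&<\partial s,&s<t&\implies\partial s<\partial t.
\end{align*}
It is a well-ordering. The greatest monomial in a nonzero element is its \textbf{leader}; the element is \textbf{monic} if this has coefficient $1$.

The leaders of the elements of a submodule $I$ form a set closed under $\Theta_C$. By Dickson's lemma, they are the derivatives of finitely many \textbf{minimal} leaders. A finite set of monic elements of $I$ whose leaders include the minimal ones is a \textbf{Gr\"obner basis,} and it generates $I$. We use Buchberger's criterion \cite[ch.~4]{KLMP}: a finite monic generating set $G$ is a Gr\"obner basis if and only if, whenever $P,Q\in G$, and $\theta P$ and $\eta Q$ both have as leader the least common derivative $t$ of the leaders of $P$ and $Q$, then $\theta P-\eta Q$ is an $F$-linear combination of derivatives of elements of $G$, these derivatives having leaders below $t$. The next theorem is a standard consequence, obtained by the method of van den Dries and Schmidt \cite{vdDS}.

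\begin{theorem}\label{thm:bound}
Given $C$, $n$, a ranking, and $\rho$ in $\omega$, there is $r$ such that, for every $C$-field $F$ and every submodule $I$ of $F[C]^n$ generated by elements of order at most $\rho$, each minimal leader of $I$ is the leader of an element of $I$ of order at most $r$.
\end{theorem}

\begin{proof}
The number of generators needed is at most the number of monomials of order at most $\rho$. Suppose $(F_r,I_r)$ is a counterexample for each $r$. Over a non-principal ultraproduct of the $F_r$, the generators determine a module, which has a Gr\"obner basis $G$. That $G$ and the generators generate the same module, and that $G$ meets Buchberger's criterion, is witnessed by finitely many identities among coefficients and their derivatives. These hold in almost all $F_r$. So almost all $I_r$ have Gr\"obner bases of one bounded order, which is absurd.
\end{proof}

Now let $M/K$ be an extension of $\Gamma$-fields, $C$ a finite clique in $\Gamma$, and $\vec a\in M^n$. The \textbf{$C$-relations} of $\vec a$ are the elements of the kernel of
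\begin{equation*}
M[C]^n\to\Omega_{M/K},\qquad\theta x_j\mapsto d\theta a_j.
\end{equation*}
Their leaders are the \textbf{leaders of $\vec a$.} Thus a monomial is a leader of $\vec a$ just in case its differential at $\vec a$ is in the span of the differentials of lower monomials. The non-leaders in any initial segment of the ranking give a basis for the span of the differentials of that segment. By (D1), the leaders do not change when $M$ is replaced with a separable extension.

A \textbf{leader-condition} prescribes the set of leaders of a tuple of variables, with respect to some finite clique and some ranking. A \textbf{specification} over $K$ is a finite conjunction of leader-conditions and of quantifier-free formulas with parameters from $K$. The empty clique is allowed. By using it, along with extra variables, a specification can record which subsets of a given finite set of derivatives of a tuple have linearly dependent differentials. If $K$ is an ultraproduct of $\Gamma$-fields $K_i$, then a specification $\sigma$ over $K$ yields specifications $\sigma_i$ over the $K_i$, once we choose representatives of the parameters.

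The next theorem is the heart of the matter. We need it mainly for quantifier-free formulas, but the leader-conditions are what make an induction possible. Leaders are used to decide consistency in \cite{Pierce}, and a ranking that gives priority to one derivation is used in the proof of \cite[Thm~6]{KP}. For the last assertion, we recall that a field $F$ is \textbf{large} if it is existentially closed in the function-field of every integral $F$-variety that has a smooth $F$-rational point \cite{Pop}.

\begin{theorem}\label{thm:transfer}
Let $\Gamma$ be chordal, and let $K$ be an ultraproduct of $\Gamma$-fields $K_i$, of any characteristics. If a specification $\sigma$ over $K$ is satisfied in a separable extension $M$ of $K$, then, for almost all $i$, the specification $\sigma_i$ is satisfied in a separable extension $M_i$ of $K_i$.

If moreover the $K_i$ are large, and $K$ is existentially closed in $M$ as a field, then we may require $K_i$ to be existentially closed in $M_i$ as a field.
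\end{theorem}

\begin{proof}
We are free to strengthen $\sigma$, and to add variables, as long as it remains satisfied in $M$. We are also free to replace $M_i$ with a purely transcendental extension: this respects the last assertion too, since an infinite field is existentially closed in such an extension. Only finitely many vertices occur in $\sigma$; so by Theorem~\ref{thm:chain} we may assume $\Gamma$ is finite. We use induction on its size. Let $\vec a$ satisfy $\sigma$ in $M$.

Suppose $\Gamma$ is empty. The leader-conditions then depend only on which subtuples of $d\vec a$ are dependent in $\Omega_{M/K}$. By (D2), these dependences hold already in a finitely generated subextension. So we may assume $M=K(\vec t,e)$, where $\vec t$ is a separating transcendence basis, and the minimal polynomial $f$ of $e$ over $K(\vec t)$ lies in $K[\vec t][Y]$. For almost all $i$, the corresponding $f_i$ in $K_i[\vec t][Y]$ is monic with nonzero discriminant. Let $e_i$ be a root, and $M_i=K_i(\vec t,e_i)$. Sending $e$ to $(e_i)$ embeds $M$ over $K(\vec t)$ in the ultraproduct of the $M_i$. This embedding respects the derivations $\partial/\partial t_l$, since their extensions from $K(\vec t)$ to $M$ are unique. Dependence of differentials is decided by the minors of the matrix $(\partial a_j/\partial t_l)$. So the representatives of $\vec a$ satisfy $\sigma_i$ for almost all $i$.

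Under the additional hypotheses, the system $f=0\land\partial f/\partial Y\neq0$ has a solution in $K$, and so in almost all $K_i$. We let $e_i$ be a root of the irreducible factor of $f_i$ that vanishes at this solution. Then $K_i$ is existentially closed in $M_i$, by largeness.

Suppose now $\Gamma$ is not empty. By a theorem of Dirac \cite{Dirac}, a finite nonempty chordal graph has a vertex $\delta$ whose neighbors form a clique $N$. Let
\begin{align*}
\Gamma'&=\Gamma\setminus\{\delta\},&D&=N\cup\{\delta\}.
\end{align*}
Then $\Gamma'$ is chordal, and every clique containing $\delta$ is included in $D$. By naming subterms, we may assume that the quantifier-free part of $\sigma$ is $\phi(\vec x,\delta\vec x)$, where $\delta$ does not occur in $\phi$.

We may also assume that each leader-condition involving $\delta$ concerns the clique $D$ and the whole tuple $\vec x$. Indeed, let a ranking be given for a subset $C$ of $D$ and a subtuple of $\vec x$. Extend it by placing the $C$-monomials in the other variables above. Then rank the $D$-monomials $\eta s$, where $\eta\in\Theta_{D\setminus C}$ and $s$ is a $C$-monomial, first lexicographically by $\eta$, and then by $s$. The original monomials form an initial segment, so their leaders are determined by the leaders for the new ranking. Let $\prec_1,\dots,\prec_h$ be the rankings of $D$-monomials that now occur in $\sigma$.

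The exponent of $\delta$ in a $D$-monomial will be called its \textbf{level.} Fix a ranking $<$ that compares levels first, and let $\Lambda$ be the set of leaders of $\vec a$ for $D$ and $<$. Choose $\rho$ so that each minimal element of $\Lambda$ is the leader of a relation of order at most $\rho$. Choose $r$, no less than $\rho$, as in Theorem~\ref{thm:bound} for $\rho$ and for all of the $\prec_j$. We claim that a tuple $\vec b$, in any extension of $\Gamma$-fields, has the same leaders as $\vec a$ for every $\prec_j$, provided that
\begin{enumerate}
\item[(A)] the set of leaders of $\vec b$ for $D$ and $<$ is $\Lambda$;
\item[(B)] the same sets of $D$-monomials of order at most $r$ have dependent differentials at $\vec b$ as at $\vec a$.
\end{enumerate}
For, by (B), each minimal element of $\Lambda$ leads a relation of $\vec b$ of order at most $\rho$; and by (A), these relations generate all $D$-relations of $\vec b$. Hence, for both $\vec a$ and $\vec b$, each minimal $\prec_j$-leader leads a relation of order at most $r$. By (B) again, the monomials that lead such relations are the same for the two tuples.

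We now describe enough of $M$ without mentioning $\delta$. Write $\vec a^j$ for $\delta^j\vec a$, and let
\begin{align*}
\vec u&=(\vec a^0,\dots,\vec a^r),&\vec v&=(\vec a^1,\dots,\vec a^{r+1}).
\end{align*}
We identify the $N$-monomials in new variables $\vec x^0,\dots,\vec x^{r+1}$ with the $D$-monomials of level at most $r+1$; these form an initial segment of $<$. Let $P_1,\dots,P_q$ be a Gr\"obner basis of the $N$-relations of $\vec u$. Each $P_l(d\vec u)$, computed in $\Omega_M$, lies in the span of $dK$. Writing it out, and then applying the linear form that corresponds to $\delta$, we obtain
\begin{align}\label{eqn:P}
P_l(d\vec u)&=\sum_mz_{lm}\,dk_m,&P_l(\vec v)&=\sum_mz_{lm}\,\delta k_m,
\end{align}
for finitely many $z_{lm}$ in $M$ and $k_m$ in $K$. There is a specification $\sigma'$ for $\Gamma'$-fields, satisfied in $M$ with $\vec a^j$ for $\vec x^j$, that expresses the following.
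\begin{enumerate}
\item[(i)] $\phi(\vec x^0,\vec x^1)$ holds, and $\vec x^0$ meets the leader-conditions of $\sigma$ that do not involve $\delta$.
\item[(ii)] The leaders of $(\vec x^0,\dots,\vec x^{r+1})$ for $N$ and $<$ are the elements of $\Lambda$ of level at most $r+1$.
\item[(iii)] The dependences among the differentials of the $D$-monomials of order at most $r$, read as $N$-monomials, are as they are at $\vec a$.
\item[(iv)] The identities \eqref{eqn:P} hold. Here the $z_{lm}$ and the non-leading coefficients of the $P_l$ become variables; the $k_m$ and $\delta k_m$ are parameters; and the first identity is ensured by equations as in (D2).
\end{enumerate}

By inductive hypothesis, for almost all $i$, the specification $\sigma'_i$ is satisfied in a $\Gamma'$-field $L$ that is separable over $K_i$. Under the additional hypotheses, $K_i$ is existentially closed in $L$ as a field. Fix such an $i$. Let $\vec b^j$ be the value of $\vec x^j$, and form $\vec u'$ and $\vec v'$ from the $\vec b^j$ as before. We keep the name $P_l$ for the resulting operators over $L$. By (iv) they are $N$-relations of $\vec u'$; by (ii) they are a Gr\"obner basis of these.

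Let $H$ be the span of $dK_i$ in $\Omega_L$. By (D1), $H\cong L\otimes\Omega_{K_i}$, so there is a linear form $\epsilon$ on $H$ such that $\epsilon(dk)=\delta k$. It is $L[N]$-linear, because $\delta$ commutes with $N$ on $K_i$. Hence the $N$-relations $P$ of $\vec u'$ such that
\begin{equation*}
\epsilon\bigl(P(d\vec u')\bigr)=P(\vec v')
\end{equation*}
form a submodule. By (iv) it contains the $P_l$, so it contains all of the $N$-relations. Therefore $\epsilon$ extends to $H+L[N]\,d\vec u'$ by the rule $P(d\vec u')\mapsto P(\vec v')$, and then it extends linearly to $\Omega_L$. This gives a derivation $\delta_0$ of $L$ that extends $\delta$ on $K_i$ and satisfies $\delta_0\theta\vec u'=\theta\vec v'$ for all $\theta$ in $\Theta_N$. Let
\begin{equation*}
E=K_i(\theta\vec u'\colon\theta\in\Theta_N).
\end{equation*}
If $\partial\in N$, then $[\delta_0,\partial]$ vanishes on the generators of $E$, and so on $E$. Let $M_i$ be the $\Gamma$-field given by Theorem~\ref{thm:one}. It is purely transcendental over $L$, and $\vec b^j=\delta^j\vec b$ in it, where $\vec b=\vec b^0$. By (i) and (iii), the only thing left to check is (A).

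By (ii), the leaders of $\vec b$ agree with $\Lambda$ up to level $r+1$. All minimal elements of $\Lambda$ lie there, so every element of $\Lambda$ is a leader of $\vec b$. It is now enough to show that the monomials outside $\Lambda$ have independent differentials at $\vec b$. Those of level at most $r$ give a basis of the span of $dE$. If $B$ is the set of those of level $r+1$, then $B$ has independent differentials in $\Omega_{L/E}$. Every remaining monomial outside $\Lambda$ belongs to some $\delta^jB$, since $\Lambda$ is closed under $\delta$. By Theorem~\ref{thm:one}, the monomials in $\bigcup_{j\in\omega}\delta^jB$ have independent differentials in $\Omega_{M_i/E}$, that is, modulo the span of $dE$. This proves (A).
\end{proof}

We now obtain the classification. In a $\Gamma$-field, a \textbf{constant} is an element annihilated by every vertex.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a graph, and $p$ a prime.
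\begin{enumerate}
\item The separably differentially closed $\Gamma$-fields, whether of all characteristics or of any one, form an elementary class if and only if $\Gamma$ is chordal.
\item $\DF\Gamma_0$ is companionable if and only if $\Gamma$ is chordal.
\item Each of $\DF\Gamma_p$ and $\DF\Gamma$ is companionable if and only if $\Gamma$ is chordal and finite.
\end{enumerate}
If $\Gamma$ is chordal, the model-companion $\DCF\Gamma_0$ of $\DF\Gamma_0$ includes $\DCF{\Gamma'}_0$ whenever $\Gamma'\subseteq\Gamma$. It eliminates quantifiers and is complete and stable. It is superstable just in case $\Gamma$ is a finite clique.
\end{theorem}

\begin{proof}
If $\Gamma$ is not chordal, extend the $K_m$ of Theorem~\ref{thm:cycle}, in any chosen characteristic, to existentially closed $\Gamma$-fields. Their ultraproduct is not even separably differentially closed. So none of the classes in question is elementary.

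Let $\Gamma$ be chordal. By Theorem~\ref{thm:transfer}, the separably differentially closed $\Gamma$-fields are closed under ultraproducts. Suppose $K^*$ is one of them, $K\preccurlyeq K^*$, and $L$ is a separable extension of $K$. Since $K^*/K$ is regular, $L\otimes_KK^*$ is a domain. Its field of fractions is a $\Gamma$-field that is separable over $K^*$. So a quantifier-free formula over $K$ that is soluble in $L$ is soluble in $K^*$, and then in $K$. This proves (1), and (2) is a special case.

In characteristic $p$, a $\Gamma$-field $K$ is existentially closed if and only if it is separably differentially closed and all of its constants are $p$-th powers. The argument is the usual one \cite[\S II.3]{Kolchin}. If a constant $c$ is not a $p$-th power, the derivations extend to $K(c^{1/p})$ so as to annihilate $c^{1/p}$. Conversely, suppose all constants are $p$-th powers, but some extension is inseparable. Then it has elements $x_j$, linearly independent over $K$, with a relation $\sum c_jx_j^p=0$ over $K$. Take a shortest such relation, with one coefficient equal to $1$. Differentiating shows that the $c_j$ are constants; taking $p$-th roots then gives a contradiction.

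If $\Gamma$ is finite, the condition on constants is first-order, so $\DF\Gamma_p$ and $\DF\Gamma$ are companionable. If $\Gamma$ has infinitely many vertices $\partial_m$, we argue as in \cite[Thm~3]{KP}. For each $m$, take an existentially closed model of characteristic $p$ with an element that is sent to $1$ by $\partial_m$, and to $0$ by all other vertices. In a non-principal ultraproduct, these elements give a constant with no $p$-th root. This proves (3).

The inclusion $\DCF{\Gamma'}_0\subseteq\DCF\Gamma_0$ is by Theorem~\ref{thm:chain}. In characteristic $0$, two extensions of a $\Gamma$-field can be amalgamated, since a minimal prime of their tensor product is closed under all derivations. Also, derivations of a domain extend uniquely to its field of fractions. Hence $\DCF\Gamma_0$ eliminates quantifiers; and it is complete, since $\Q$ embeds in all models. Every formula is thus a quantifier-free formula of fields, applied to finitely many derivatives of the variables, and so it cannot have the order property.

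For a finite clique, the theory is $\omega$-stable \cite{McGrail}. Otherwise let $F$ be a field of characteristic $0$ and size $\kappa$, with trivial derivations, and let $(c_m)\in F^\omega$. If $\Gamma$ has infinitely many vertices $\partial_m$, the equations $\partial_mx=c_m$ are jointly soluble in an extension of $F$. If $\partial$ and $\delta$ are distinct and non-adjacent, the equations $\delta\partial^mx=c_m$ are so. In each case we adjoin indeterminates and let all other vertices act trivially. Thus there are at least $\kappa^{\aleph_0}$ types over $F$, and the theory is not superstable.
\end{proof}

The failure in positive characteristic for infinite chordal graphs, and in particular the failure found in \cite{KP}, can be cured by a change of signature. Recall that a tuple in a field $L$ of characteristic $p$ is \textbf{$p$-independent} just in case its differentials are linearly independent in $\Omega_L$.

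\begin{theorem}\label{thm:ind}
Let $p$ be a prime. The expansion of $\DF\Gamma_p$ by predicates for $p$-independence, in all finite numbers of arguments, is companionable if and only if $\Gamma$ is chordal.
\end{theorem}

\begin{proof}
Since $p$-dependence is existentially definable in fields, the theory is $\forall\exists$. Its embeddings are the separable ones. So the necessity of chordality follows from Theorem~\ref{thm:cycle}.

Let $\Gamma$ be chordal, let $K$ be an ultraproduct of existentially closed models $K_i$, and let $\vec a$ satisfy a quantifier-free formula over $K$ in a separable extension $M$. We may assume that the new predicates are applied only to variables. Write $d\vec a$, in $\Omega_M$, as a matrix times $(d\vec k,d\vec t)$, where $\vec k$ is $p$-independent in $K$, and $d\vec t$ is independent in $\Omega_{M/K}$. By (D2), a specification can express this identity, the vanishing or non-vanishing of each minor of the matrix, the independence of $d\vec t$, and the atomic formulas of $\Gamma$-fields, or their negations, that we need of $\vec a$. Apply Theorem~\ref{thm:transfer}. For almost all $i$, the tuple $\vec k_i$ is $p$-independent in $K_i$, so $(d\vec k_i,d\vec t_i)$ is independent in $\Omega_{M_i}$ by (D1). Then the same subtuples of $\vec a_i$ as of $\vec a$ are $p$-independent. So the formula is soluble in $M_i$, hence in $K_i$, and hence in $K$.
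\end{proof}

The underlying fields need not be algebraically closed. For finite cliques, the following is due to Tressl \cite{Tressl}; for cliques and edgeless graphs, there are also the results on algebraically bounded fields in \cite{FT,Walsberg}. The theorem applies for example to real closed and $p$-adically closed fields.

\begin{theorem}\label{thm:large}
Let $T$ be a consistent model-complete theory of large fields of characteristic $0$, in the signature of rings. Then $T\cup\DF\Gamma$ is companionable if and only if $\Gamma$ is chordal.
\end{theorem}

\begin{proof}
The theory is $\forall\exists$. Suppose a model $K$ is existentially closed, as a field, in a $\Gamma$-field $M$ that extends it. Then the field $M$ embeds over $K$ in a model of $T$. The derivations extend to this model so as to vanish on a transcendence basis over $M$, and \eqref{eqn:comm} is preserved. Conversely, $K$ is existentially closed as a field in every model of $T$ that extends it. So the existentially closed models of $T\cup\DF\Gamma$ are the models that are existentially closed in every extension in which they are so as fields. If $\Gamma$ is chordal, these are closed under ultraproducts, by the last part of Theorem~\ref{thm:transfer}. If not, use Theorem~\ref{thm:cycle}, with $F$ a model of $T$.
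\end{proof}

It is natural to ask for a classification of all systems of Lie relations among derivations. If $\g$ is a Lie algebra over $\Q$, a \textbf{$\g$-field} is a field of characteristic $0$ on which $\g$ acts by derivations; their theory is $\DF\g_0$. This is companionable when $\g$ is finite-dimensional, by Yaffe \cite{Yaffe}; see also \cite{DLS}. The $\Gamma$-fields of characteristic $0$ correspond to the Lie algebra presented by \eqref{eqn:comm}.

A ring is left \textbf{coherent} if its finitely generated left ideals are finitely presented. By Eklof and Sabbagh \cite{ES}, this is the condition for its theory of modules to be companionable. For finite $\Gamma$, the enveloping algebra of the Lie algebra just mentioned is coherent exactly when $\Gamma$ is chordal. This is a theorem of Kochloukova and Mart\'{\i}nez-P\'erez \cite[Thm~D]{KMP}, parallel to one of Droms for groups \cite{Droms}. Thus Theorem~\ref{thm:main} suggests that $\DF\g_0$ is companionable if and only if the enveloping algebra $U(\g)$ is coherent. One direction is true, so the non-coherent enveloping algebras found for instance in \cite{ST} give further non-companionable theories.

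\begin{theorem}\label{thm:coh}
If $\DF\g_0$ is companionable, then $U(\g)$ is left coherent.
\end{theorem}

\begin{proof}
Write $U$ for $U(\g)$. Suppose $P_1,\dots,P_s$ generate a left ideal $I$, and the kernel $Z$ of the resulting map $U^s\to I$ is not finitely generated. For each finitely generated submodule $Z_0$ of $Z$, take an existentially closed $\g$-field that includes the symmetric algebra of $U^s/Z_0$ over $\Q$. Let $\vec c$ be the image there of the standard basis. Some element of $Z$ does not annihilate $\vec c$, so the system $\bigwedge_lP_lx=c_l$ has no solution.

Let $K$ be an ultraproduct of these fields in which each element of $Z$ belongs to almost all $Z_0$. The system has no solution in $K$. But now $P_l\mapsto c_l$ defines a $U$-linear map $\psi\colon I\to K$. Let $\g$ act diagonally on $K\otimes_\Q U$, and let $W$ be the quotient of $K\oplus(K\otimes_\Q U)$ by the $K$-span of the elements $(\psi(P),-1\otimes P)$, where $P\in I$. Then $K$ embeds in $W$. The field $K(W)$, formed as before, is a $\g$-field in which the class of $1\otimes1$ solves the system. So $K$ is not existentially closed.
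\end{proof}

The other direction is false, already for three derivations and two relations.

\begin{theorem}\label{thm:ex}
Let $\g$ be generated by $\xi$, $\partial$, and $\eta$, subject to
\begin{align*}
[\xi,\partial]&=0,&[\eta,[\partial,\eta]]&=0.
\end{align*}
Then $U(\g)$ is coherent. However, a single formula defines the set of natural numbers in every existentially closed $\g$-field, and so $\DF\g_0$ is not companionable.
\end{theorem}

\begin{proof}
For coherence we use the method of Jaikin-Zapirain and Linton \cite[\S3]{JL}. Put $s=\xi-\partial$, $y=\eta-\partial$, and $z=[\partial,\eta]$. The presentation becomes
\begin{align*}
[\partial,s]&=0,&[\partial,y]&=z,&[\partial,z]&=[z,y].
\end{align*}
So $U=U(\g)$ is a ring $R[\partial]$ of differential operators over the free associative algebra $R=\Q\langle s,y,z\rangle$. Since $R$ has global dimension $1$, that of $U$ is at most $2$ \cite[7.5.3]{MR}. The ring $R$ embeds in its universal skew field of fractions $F$, which is a universal localization \cite[ch.~7]{Cohn}; so the derivation extends to $F$. The principal ideal domain $F[\partial]=F\otimes_RU$ has an Ore skew field of fractions $Q$, which is flat over it. Hence, for every left $U$-module $X$,
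\begin{equation*}
\Tor_2^U(Q,X)\cong Q\otimes_{F[\partial]}\Tor_2^R(F,X)=0.
\end{equation*}
Let $Z$ be the kernel of a surjection of $U^n$ onto a left ideal $I$. Then $Z$ is projective, so it is a direct summand of a free module. Taking $X=U/I$, we find that $Q\otimes_UZ$ embeds in $Q^n$ and so is finite-dimensional. Its elements therefore involve only finitely many coordinates of that free module. As $U$ embeds in $Q$, the same is true of $Z$. Thus $Z$ is a retract of a free module of finite rank, and is finitely generated.

Now let $\lambda$ be a constant of an existentially closed $\g$-field $K$. We show that
\begin{equation}\label{eqn:res}
\partial x=-\lambda\eta x\;\land\;[\partial,\eta]x=\eta^2x\;\land\;\partial\xi x=\xi x\;\land\;\xi x\neq0
\end{equation}
is soluble in $K$ if and only if $\lambda\notin\omega$. Suppose $u$ is a solution, and let $u_j=\eta^ju$. Since $\eta$ commutes with $[\partial,\eta]$, we have $[\partial,\eta]u_j=u_{j+2}$, and then, by induction,
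\begin{equation*}
\partial u_j=(j-\lambda)u_{j+1}.
\end{equation*}
If $\lambda=m\in\omega$, this gives $\partial^{m+1}u=0$, and so $\xi u=\partial^{m+1}\xi u=\xi\partial^{m+1}u=0$, which is absurd. If $\lambda\notin\omega$, adjoin indeterminates $c,u_0,u_1,\dots$ to $K$, and put $\partial c=c$ and $\xi c=\eta c=0$, and
\begin{align*}
\eta u_j&=u_{j+1},&\partial u_j&=(j-\lambda)u_{j+1},&\xi u_j&=c\prod_{l<j}(l-\lambda)^{-1}.
\end{align*}
Then $[\xi,\partial]$ vanishes on all of the indeterminates, while $[\partial,\eta]c=0$ and $[\partial,\eta]u_j=u_{j+2}$. So both relations of $\g$ hold, and $u_0$ solves \eqref{eqn:res}. Hence there is a solution in $K$.

Thus $\omega$ is the set of constants $\lambda$ for which \eqref{eqn:res} is insoluble. In a non-principal ultrapower of $K$ over $\omega$, the same formula defines a larger set, so the ultrapower is not existentially closed.
\end{proof}

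We have not found a criterion that is both necessary and sufficient for arbitrary Lie algebras. The failures in Theorems~\ref{thm:cycle}, \ref{thm:coh}, and~\ref{thm:ex} are all detected by linear differential equations. We do not know whether every failure of companionability of $\DF\g_0$ is so detected.

\end{document}
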